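\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sing}{sing}

\title[Relative Riemann--Hilbert by descent and contraction]{A short proof of the relative Riemann--Hilbert theorem for maximal and homogeneous fibers}
\author{Claude}
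\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Kurbach proved that, for reduced locally trivial morphisms with maximal or homogeneous fibers, tame flat relative connections on torsion-free coherent sheaves correspond to torsion-free relative local systems. A short proof is given here. For maximal fibers, a trivialization of the connection on a resolution is shown to descend. For homogeneous fibers, the connection is followed along the contraction to the vertex. The proof allows sheaves with torsion and a non-reduced base, and it shows that tameness is automatic for homogeneous fibers.

\tableofcontents

\section{Introduction}

On a complex manifold a flat connection can be recovered from its horizontal sections. P.~Deligne~\cite{Del} proved the same for families of connections along the fibers of a submersion. For singular fibers this fails in general \cite[Section~8]{Kur}. T.~Kurbach~\cite{Kur} showed that it remains true if the fibers are maximal (weakly normal) or homogeneous, the base is reduced, the sheaf is torsion-free and the connection is \emph{tame} (Definition~\ref{def:tame}). This paper reproves his theorem, in the following slightly stronger form.

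\begin{thm*}[\ref{thm:main}]
Let $N$ be a complex space. Suppose that $f\colon X\to N$ is either locally trivial with maximal fibers, or the projection $N\times M\to N$ for a homogeneous $M\subseteq\C^n$. Then the functors
\[
(\cF,\nabla)\mapsto\ker\nabla
\qquad\text{and}\qquad
V\mapsto\bigl(V\otimes_{f^{-1}\cO_N}\cO_X,\ \id\otimes d_f\bigr)
\]
are mutually inverse equivalences between
\begin{enumerate}[(i)]
\item coherent $\cO_X$-modules with a tame flat relative connection, and
\item relative local systems on $X$.
\end{enumerate}
If $N$ is reduced, the torsion-free objects on the two sides correspond. In the homogeneous case every flat relative connection is tame.
\end{thm*}

The statement on torsion-free objects is the main theorem of \cite{Kur}, from which a Newlander--Nirenberg theorem is deduced there by complexification.

The proof in \cite{Kur} constructs weakly holomorphic horizontal frames on each fiber by induction over the iterated singular loci, using normal crossing divisors. It passes to families through duals, linear fiber spaces and connections with values in forms modulo torsion. Homogeneous fibers are reduced to unions of lines by a theorem of Becker on tangent spaces, and are then treated with blow-ups and the Oka--Grauert principle.

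None of these steps is needed below, and no result of \cite{Kur} is used. Beyond textbook material, the proof relies on three classical theorems, all of which also enter \cite{Kur}: Deligne's theorem for smooth fibers, resolution of singularities, and the theorem of Grauert and Remmert on separately holomorphic functions. The homogeneous case needs only the first.

Several ideas are borrowed. Trivializing the connection near a fiber of a resolution, and testing holomorphicity in each variable separately, both come from \cite{Kur}. Comparing trivializations on a fiber product is the basic device of Grothendieck's descent theory. For functions, Lemma~\ref{lem:descent} is an analytic counterpart of $h$-descent on seminormal varieties \cite[Proposition~4.5]{HJ}. The homogeneous case adapts to connections the homotopy principle behind Reiffen's Poincar\'e lemma for holomorphically contractible spaces~\cite{Rei}.

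Section~\ref{sec:smooth} fixes the notation and recalls Deligne's theorem. Section~\ref{sec:slices} treats the connections that come from relative local systems. Section~\ref{sec:singular} proves the theorem, after an outline in subsection~\ref{sub:outline}. Section~\ref{sec:end} lists what remains open.

\section{Relative connections and smooth fibers}
\label{sec:smooth}

This section collects the definitions and the smooth case. Complex spaces are Hausdorff and may be non-reduced. Differential forms are the usual coherent sheaves of holomorphic forms, torsion included. Standard facts on complex spaces, such as the flatness of a projection $N\times Z\to N$ and the reducedness of a product of reduced spaces, are used freely; see \cite{Fis}.

\begin{defn}
A morphism $f\colon X\to N$ is \emph{locally trivial} if near each point of $X$ it is isomorphic over $N$ to a projection $U\times Z\to U$, with $U\subseteq N$ open. A \emph{relative connection} on a coherent $\cO_X$-module $\cF$ is an $f^{-1}\cO_N$-linear map $\nabla\colon\cF\to\Omega^1_f\otimes\cF$ with $\nabla(us)=d_fu\otimes s+u\nabla s$. It extends to forms by
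\[
\nabla(\omega\otimes s)=d_f\omega\otimes s-\omega\wedge\nabla s
\qquad(\omega\in\Omega^1_f),
\]
and it is \emph{flat} if $\nabla\circ\nabla=0$. Sections killed by $\nabla$, and morphisms commuting with the connections, are called \emph{horizontal}.

A \emph{relative local system} is an $f^{-1}\cO_N$-module $V$ that is locally isomorphic to $f^{-1}\cG$ with $\cG$ coherent. It defines the flat relative connection $\nabla^V=\id\otimes d_f$ on $V\otimes_{f^{-1}\cO_N}\cO_X$.
\end{defn}

All arguments take place on products $N\times Z$, with connections relative to $N$. The following notation is used throughout.
\begin{itemize}
\item For $\cG$ coherent on $N$ and a section $g$ of $\cG$, the pull-backs to $N\times Z$ are $\cG_Z$ and $g_Z$. The sheaf $\cG_Z$ carries the connection $d$ with $dg_Z=0$. A connection is \emph{trivial} if it is isomorphic to some $(\cG_Z,d)$.
\item For a holomorphic map $a\colon Z'\to Z$, the symbol $a^*$ denotes pull-back along $\id_N\times a$. It preserves flat connections and horizontal morphisms, and $a^*(\cG_Z,d)=(\cG_{Z'},d)$.
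\item The pull-backs of a sheaf $\cF$, a section $s$ and a morphism $\alpha$ to $N\times\{z\}=N$ are the \emph{slices} $\cF(z)$, $s(z)$ and $\alpha(z)$. Thus $(a^*\cF)(z')=\cF(a(z'))$ and $\cG_Z(z)=\cG$.
\end{itemize}

\begin{thm}[Deligne]\label{thm:deligne}
Let $S$ be any complex space and $B$ a complex manifold. Every coherent sheaf on $S\times B$ with a flat connection relative to $S$ is trivial near each point of $S\times B$.
\end{thm}

\begin{proof}
See \cite[Th\'eor\`eme I.2.23]{Del}.
\end{proof}

\section{Slices, tameness and torsion}
\label{sec:slices}

The passage from relative local systems to connections rests on one observation: along a reduced factor, a section of $\cG_Z$ behaves like a function with values in the sections of $\cG$. The same observation is used repeatedly in Section~\ref{sec:singular}.

\begin{defn}\label{def:tame}
An analytic subset $Y$ of an open subset of $X$ is \emph{fiberwise thin} if its intersection with each fiber of $f$ is nowhere dense in that fiber. A relative connection is \emph{tame} if every local section that is horizontal outside a fiberwise thin set is horizontal.

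On a reduced space, a coherent sheaf is \emph{torsion-free} if no non-zero germ is killed by a non-zero-divisor. A relative local system is \emph{torsion-free} if it is locally $f^{-1}\cG$ with $\cG$ torsion-free.
\end{defn}

\begin{lem}\label{lem:slices}
Let $Z$ be reduced, $\cG$ coherent on $N$, and $s$ a section of $\cG_Z$ on $N\times Z$.
\begin{enumerate}[(i)]
\item If all slices $s(z)$ vanish, then $s=0$.
\item If $Z$ is connected and $ds=0$ outside a fiberwise thin set, then $s=g_Z$ for a unique section $g$ of $\cG$.
\item If $\alpha$ is a horizontal endomorphism of $\cG_Z$, then $z\mapsto\alpha(z)$ is constant on each connected component of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in N$ and $k\ge1$, the vector space $G=\cG_p/\fm_p^k\cG_p$ is finite-dimensional, and along $\{p\}\times Z$ one has $\cG_Z/\fm_p^k\cG_Z=G\otimes_\C\cO_Z$. So $s$ reduces to a holomorphic map $s_{p,k}\colon Z\to G$. Its value at $z$ is the class of $s(z)$, and its differential is the reduction of $ds$.

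(i) Since $Z$ is reduced, every $s_{p,k}$ is zero. The germ of $s$ at $(p,z)$ therefore lies in $\bigcap_k\fm_p^k(\cG_Z)_{(p,z)}$, which is zero by Krull's intersection theorem.

(ii) The differential of $s_{p,k}$ vanishes on a dense open subset of $Z$, hence on $Z_\reg$. So $s_{p,k}$ is constant on each irreducible component, and hence on $Z$. By Krull's theorem again, $g=s(z)$ does not depend on $z$. Now apply (i) to $s-g_Z$.

(iii) On each component, apply (ii) to $\alpha(g_Z)$ for all local sections $g$ of $\cG$.
\end{proof}

\begin{prop}\label{prop:canonical}
Let $f\colon X\to N$ be locally trivial with reduced fibers and let $V$ be a relative local system. Then $\nabla^V$ is tame and $V\to\ker\nabla^V$ is an isomorphism. If $N$ is reduced, then $V$ is torsion-free if and only if $V\otimes_{f^{-1}\cO_N}\cO_X$ is.
\end{prop}

\begin{proof}
The claims are local, so let $X=N\times Z$ and $V=f^{-1}\cG$. The first two follow from Lemma~\ref{lem:slices}(ii), applied on the open sets $U\times W$ with $W$ connected.

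Let $N$ be reduced. A torsion-free finite module over a reduced Noetherian ring embeds in a free module: the total ring of fractions is a finite product of fields, and one clears denominators. Flat pull-back preserves such an embedding. So $\cG_Z$ is torsion-free if $\cG$ is. Conversely, $\cG_p$ embeds in $(\cG_Z)_{(p,z)}$, and by flatness non-zero-divisors of $\cO_{N,p}$ remain non-zero-divisors in $\cO_{X,(p,z)}$. So $\cG$ is torsion-free if $\cG_Z$ is.
\end{proof}

\section{The correspondence for singular fibers}
\label{sec:singular}

By Proposition~\ref{prop:canonical}, it remains to show that the connections in the theorem are locally trivial. This is done for maximal fibers in Proposition~\ref{prop:maximal} and for homogeneous fibers in Proposition~\ref{prop:homogeneous}.

\subsection{Maximal spaces, homogeneous spaces and resolutions}

\begin{defn}
A reduced complex space $M$ is \emph{maximal} if every continuous function on an open set $W\subseteq M$ that is holomorphic on $W_\reg$ is holomorphic on $W$. A reduced closed subspace $M\subseteq\C^n$ is \emph{homogeneous} if $tM\subseteq M$ for all $t\in\C$.
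\end{defn}

\begin{thm}[Hironaka]\label{thm:hironaka}
Every point of a reduced complex space has an open neighborhood $M$ with a \emph{resolution}, that is, a proper surjective holomorphic map $\pi\colon\tM\to M$ from a manifold which is biholomorphic over $M_\reg$.
\end{thm}

\begin{proof}
See \cite{Hir} or \cite{BM}.
\end{proof}

\begin{thm}[Grauert--Remmert]\label{thm:hartogs}
Let $A$ and $M$ be reduced complex spaces. A function $u\colon A\times M\to\C$ is holomorphic if all the functions $u(y,\cdot)$ and $u(\cdot,x)$ are holomorphic.
\end{thm}

\begin{proof}
See \cite[Satz 29]{GR}.
\end{proof}

Whenever $M$ is shrunk below, $\tM$ is replaced by the preimage of the smaller set.

\subsection{Outline of the argument}
\label{sub:outline}

Let $(\cF,\nabla)$ be given on $N\times M$. On a resolution of $M$, Deligne's theorem provides local trivializations. Any two of them differ by a locally constant automorphism on the fiber product over $M$. Once they are normalized over a point $q\in M$, they therefore agree over all nearby points. The result is a single trivialization that is constant along the fibers of the resolution (Proposition~\ref{prop:upstairs}). If $M$ is maximal, it descends to $M$ (Lemma~\ref{lem:descent}), and tameness makes the descended map horizontal.

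If $M$ is homogeneous, one pulls $(\cF,\nabla)$ back by the maps $x\mapsto tx$. Flatness implies that the result is locally independent of $t$, and for $t=0$ it is trivial.

\subsection{Trivialization on a resolution}

This step holds for every reduced fiber and does not use tameness.

\begin{prop}\label{prop:upstairs}
Let $\pi\colon\tM\to M$ be a resolution of a reduced space, and let $\cF$ be a coherent sheaf on $N\times M$ with a flat relative connection. Fix $(p,q)\in N\times M$ and put $\cG=\cF(q)$. After shrinking $N$ around $p$ and $M$ around $q$, there is a horizontal isomorphism
\[
\Phi\colon\pi^*\cF\to\cG_{\tM}
\]
whose slice $\Phi(z)\colon\cF(\pi(z))\to\cG$ depends only on $\pi(z)$ and is the identity if $\pi(z)=q$.
\end{prop}

\begin{proof}
The fiber $E=\pi^{-1}(q)$ is compact and locally connected. For $e\in E$, Theorem~\ref{thm:deligne} gives a horizontal isomorphism $\pi^*\cF\to\cH_B$ on a neighborhood $U\times B$ of $(p,e)$. After composing with the inverse of its slice at $e$, one may assume that $\cH=\cG|_U$ and that this slice is the identity. Shrink $B$ so that $B\cap E$ is connected.

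By compactness, after shrinking $N$, this yields finitely many points $e_i\in E$, open sets $B_i'\Subset B_i\subseteq\tM$ containing $e_i$, and horizontal isomorphisms $\Phi_i\colon\pi^*\cF\to\cG_{B_i}$ on $N\times B_i$ such that
\[
E\subseteq\bigcup_iB_i',\qquad B_i\cap E\text{ is connected},\qquad\Phi_i(e_i)=\id .
\]

Give the analytic set
\[
Z_{ij}=\{(z,z')\in B_i\times B_j:\pi(z)=\pi(z')\}
\]
its reduced structure, and let $a,b$ be its two projections. Since $\pi a=\pi b$, the map $b^*\Phi_j\circ(a^*\Phi_i)^{-1}$ is a horizontal automorphism of $\cG_{Z_{ij}}$. Its slice at $(z,z')$ is $\Phi_j(z')\Phi_i(z)^{-1}$. By Lemma~\ref{lem:slices}(iii), the set
\[
T_{ij}=\{(z,z')\in Z_{ij}:\Phi_i(z)\neq\Phi_j(z')\}
\]
is a union of connected components of $Z_{ij}$, and so it is closed. The fiber of $Z_{ij}$ over $q$ is $(B_i\cap E)\times(B_j\cap E)$. It is connected and contains $(e_i,e_j)\notin T_{ij}$, so it does not meet $T_{ij}$.

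Consequently the point $q$ lies in none of the finitely many closed subsets
\[
\pi a\bigl(T_{ij}\cap(\overline{B_i'}\times\overline{B_j'})\bigr)
\qquad\text{and}\qquad
\pi\Bigl(\tM\setminus\bigcup_iB_i'\Bigr)
\]
of $M$. Remove them from $M$. Then the $B_i'$ cover $\tM$, and $\Phi_i(z)=\Phi_j(z')$ whenever $z\in B_i'$ and $z'\in B_j'$ have the same image in $M$. The case $z=z'$, together with Lemma~\ref{lem:slices}(i), shows that the $\Phi_i$ glue to an isomorphism $\Phi$. The general case shows that $\Phi(z)$ depends only on $\pi(z)$. Over $q$ it equals $\Phi_i(e_i)=\id$.
\end{proof}

\subsection{Descent and maximal fibers}

The next lemma involves no connection. It is the only place where maximality is needed.

\begin{lem}\label{lem:descent}
Let $\pi\colon\tM\to M$ be a resolution of a maximal space and let $\cG$ be coherent on $N$. Let $\sigma$ be a section of $\cG_{\tM}$ on $N\times\tM$ whose slice $\sigma(z)$ depends only on $\pi(z)$. Then $\sigma=\pi^*s$ for a unique section $s$ of $\cG_M$ on $N\times M$.
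\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:slices}(i), because $\pi$ is surjective. It therefore suffices to find $s$ near a given point $(p,q)$.

The module $\cG_p$ has a finite filtration with quotients of the form $\cO_{N,p}/\mathfrak p$, with $\mathfrak p$ prime \cite[Theorem~6.4]{Mat}. After shrinking $N$, the sheaf $\cG$ thus has a finite coherent filtration whose quotients are structure sheaves of reduced closed subspaces of $N$. The proof is by induction on its length, the case $\cG=0$ being clear. Let
\[
0\to\cG'\to\cG\to\cO_A\to0
\]
be the last step of the filtration. This sequence stays exact on $N\times M$ and on $N\times\tM$, since projections are flat.

The image of $\sigma$ is a holomorphic function on the reduced space $A\times\tM$. By hypothesis it has the form $(y,z)\mapsto u(y,\pi(z))$ for a function $u$ on $A\times M$. Each $u(\cdot,x)$ is holomorphic, as one sees by choosing $z$ over $x$. Each $u(y,\cdot)$ is holomorphic on $M_\reg$, and it is continuous because $\pi$ is a closed surjection. By maximality it is holomorphic. So $u$ is holomorphic by Theorem~\ref{thm:hartogs}.

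Shrink $N$ and $M$ so that $u$ lifts to a section $s_0$ of $\cG_M$. Then $\sigma-\pi^*s_0$ is a section of $\cG'_{\tM}$, and its slices again depend only on $\pi(z)$. By induction it equals $\pi^*s_1$ after further shrinking. Take $s=s_0+s_1$.
\end{proof}

\begin{prop}\label{prop:maximal}
Let $M$ be maximal. Every coherent sheaf $\cF$ on $N\times M$ with a tame flat relative connection $\nabla$ is trivial near each point $(p,q)$.
\end{prop}

\begin{proof}
Shrink $N$ and $M$, and choose $\pi$ and $\Phi$ as in Theorem~\ref{thm:hironaka} and Proposition~\ref{prop:upstairs}. Let $s$ be a section of $\cF$ on an open set $U\times W$. The slice of $\Phi(\pi^*s)$ at $z$ is $\Phi(z)\bigl(s(\pi(z))\bigr)$, which depends only on $\pi(z)$. By Lemma~\ref{lem:descent}, $\Phi(\pi^*s)=\pi^*\phi(s)$ for a unique section $\phi(s)$ of $\cG_M$ on $U\times W$. By uniqueness, this defines a morphism of $\cO_{N\times M}$-modules
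\[
\phi\colon\cF\to\cG_M\qquad\text{with}\qquad\pi^*\phi=\Phi\quad\text{and}\quad\phi(q)=\id .
\]

Put $R=\cO_{N\times M,(p,q)}$ and $R_0=\cO_{N,p}=R/\fm_qR$. At $(p,q)$, the map $\phi\otimes_RR_0$ is the identity of $\cG_p$. So $\phi$ is surjective there by Nakayama's lemma. Let $K$ be its kernel at $(p,q)$. Since $R$ is flat over $R_0$, and $R_0\to R\to R_0$ is the identity,
\[
\Tor_1^R(\cG_p\otimes_{R_0}R,\,R_0)=\Tor_1^{R_0}(\cG_p,R_0)=0 .
\]
Hence $K\otimes_RR_0=\ker(\phi\otimes_RR_0)=0$, and $K=0$ by Nakayama's lemma. After shrinking, $\phi$ is therefore an isomorphism.

Over $M_\reg$ the map $\pi$ is biholomorphic, so $\phi$ is horizontal on $N\times M_\reg$. For a local section $g$ of $\cG$, the section $\phi^{-1}(g_M)$ is thus horizontal outside the fiberwise thin set $N\times\sing(M)$. By tameness it is horizontal everywhere. The sections $g_M$ generate $\cG_M$, so $\phi^{-1}$ is horizontal by the Leibniz rule.
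\end{proof}

\subsection{Contraction and homogeneous fibers}

Here Deligne's theorem is applied with the singular factor $M$ placed in the base.

\begin{prop}\label{prop:homogeneous}
Let $M\subseteq\C^n$ be homogeneous. Every coherent sheaf $\cF$ on $N\times M$ with a flat relative connection $\nabla$ is trivial near each point $(p,q)$.
\end{prop}

\begin{proof}
Define $h\colon M\times\C\to M$ by $h(x,t)=h_t(x)=tx$. The map $h_1$ is the identity. The map $h_0$ factors through a point, so $h_0^*(\cF,\nabla)$ is trivial. Since $\C$ is connected, it suffices to show that the isomorphism class of the germ of $h_t^*(\cF,\nabla)$ at $(p,q)$ is a locally constant function of $t$.

Put $S=N\times M$, $\Omega=\Omega^1_{S/N}$ and $\cE=h^*\cF$, a sheaf on $S\times\C$. Split the pull-back connection as
\[
h^*\nabla=\nabla'+dt\otimes D,\qquad
\nabla'\colon\cE\to\Omega\otimes_{\cO_S}\cE,\qquad D\colon\cE\to\cE .
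\]
The restriction of $(\cE,\nabla')$ to $S\times\{t\}$ is $h_t^*(\cF,\nabla)$. The operator $D$ is $\cO_S$-linear, so it also acts on $\Omega\otimes_{\cO_S}\cE$ through the second factor. Write $\nabla's=\sum_i\omega_i\otimes s_i$ with $\omega_i\in\Omega$. The $dt$-component of $(h^*\nabla)^2s$ is then $dt\wedge\bigl(\sum_i\omega_i\otimes Ds_i-\nabla'Ds\bigr)$. Flatness therefore gives
\begin{equation}\label{eq:commute}
D\nabla'=\nabla'D .
\end{equation}

Now $dt\otimes D$ is a connection relative to $S$, and it is flat because the fiber $\C$ is a smooth curve. Fix $t_0\in\C$. By Theorem~\ref{thm:deligne}, there are a neighborhood $S'$ of $(p,q)$, a disc $\Delta$ around $t_0$ and a coherent sheaf $\cH$ on $S'$ such that $(\cE,D)\cong(\cH_\Delta,\partial_t)$ on $S'\times\Delta$. This identifies $h_t^*\cF$ with $\cH$ on $S'$ for every $t\in\Delta$.

Let $s$ be a local section of $\cH$. By \eqref{eq:commute}, the section $\nabla's_\Delta$ of $(\Omega\otimes\cH)_\Delta$ is killed by $\partial_t$. By Lemma~\ref{lem:slices}(ii), with base $S'$ and fiber $\Delta$, its slice at $t$ does not depend on $t$. This slice is $(h_t^*\nabla)s$. So the connections $h_t^*\nabla$ on $\cH$ coincide for all $t\in\Delta$.
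\end{proof}

Both cases of the correspondence now follow.

\begin{thm}\label{thm:main}
Let $N$ be a complex space, and let $f\colon X\to N$ be either locally trivial with maximal fibers, or the projection $N\times M\to N$ for a homogeneous $M\subseteq\C^n$. Then $(\cF,\nabla)\mapsto\ker\nabla$ and $V\mapsto(V\otimes_{f^{-1}\cO_N}\cO_X,\nabla^V)$ are mutually inverse equivalences between coherent sheaves with a tame flat relative connection and relative local systems. If $N$ is reduced, the torsion-free objects on the two sides correspond. In the homogeneous case every flat relative connection is tame.
\end{thm}

\begin{proof}
Let $(\cF,\nabla)$ be flat, and in the maximal case also tame. Maximality and tameness pass to open subsets. So by Proposition~\ref{prop:maximal} or~\ref{prop:homogeneous}, $(\cF,\nabla)$ is locally isomorphic to some $(\cG_Z,d)$ with $Z$ reduced. Proposition~\ref{prop:canonical} then shows that $\nabla$ is tame, that $\ker\nabla$ is a relative local system, and that the natural horizontal map
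\[
\ker\nabla\otimes_{f^{-1}\cO_N}\cO_X\to\cF
\]
is an isomorphism. Conversely, for a relative local system $V$, the same proposition shows that $\nabla^V$ is tame and that the natural map $V\to\ker\nabla^V$ is an isomorphism. It also gives the statement on torsion.
\end{proof}

\section{Conclusion and open questions}
\label{sec:end}

Theorem~\ref{thm:main} contains the relative Riemann--Hilbert theorem of \cite{Kur}. For these two classes of fibers it also answers the first question of \cite[Section~11]{Kur}, which asks about non-reduced bases and sheaves with torsion. The proof of Proposition~\ref{prop:homogeneous} uses only a holomorphic map $h\colon M\times\C\to M$ with $h_1=\id$ and $h_0$ constant. It therefore applies unchanged to weighted homogeneous spaces with positive integer weights. Two questions are not settled here.
\begin{enumerate}[(1)]
\item Does the correspondence hold for all reduced fibers, as conjectured in \cite[Subsection~9.2]{Kur}? Proposition~\ref{prop:upstairs} holds in that generality, so the issue is whether $\Phi$ descends.
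\item Can resolution of singularities be avoided in the maximal case, as it is in the homogeneous case?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Del}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math.~163, Springer, 1970.

\bibitem{Kur}
T.~Kurbach, \emph{Relative Riemann-Hilbert and Newlander-Nirenberg theorems for torsion-free analytic sheaves on maximal and homogeneous spaces}, arXiv:2506.05841 (2025).

\bibitem{HJ}
A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom.~1 (2014), 449--478.

\bibitem{Rei}
H.-J.~Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z.~101 (1967), 269--284.

\bibitem{Fis}
G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math.~538, Springer, 1976.

\bibitem{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math.~79 (1964), 109--326.

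\bibitem{BM}
E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math.~128 (1997), 207--302.

\bibitem{GR}
H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math. Ann.~136 (1958), 245--318.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\end{thebibliography}
\end{document}
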